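\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tail}{\overline{\Pi}}
\newcommand{\DK}[1]{\textup{(DK$_{#1}$)}}
\newcommand{\AS}[1]{\textup{(AS$_{#1}$)}}
\newcommand{\St}[1]{\textup{(St$_{#1}$)}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Limit laws for occupation times]{Limit laws for the occupation times of a L\'evy process, with Kesten's converse problem in view}
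\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a recurrent L\'evy process $X$ and a bounded interval $I$, we ask whether a Mittag-Leffler limit law, of index $1-1/\alpha$, for
$$
\int_0^t \ind_I(X_s)\,\dd s
$$
forces $X$ to be attracted to an $\alpha$-stable law. Kesten proved this for symmetric random walks in 1968. We settle the question without symmetry. The answer is yes for $\alpha=2$. It is no for every $\alpha\in(1,2)$: some processes whose tails are not regularly varying have exactly the same local time as a stable process. The implication nevertheless always holds up to multiplicative constants. We then show that it is restored by adding L\'evy's arcsine law to the hypothesis, under a necessary Tauberian condition which can be dropped on an open set of parameters.
\end{abstract}

\maketitle

\textit{Keywords:} Occupation times; L\'evy processes; Arcsine law; Darling--Kac theorem; Domains of attraction

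\tableofcontents

\section{Introduction}

For a real L\'evy process $X$ and a Borel set $B$, write
$$
A_t(B)=\int_0^t\ind_B(X_s)\,\dd s .
$$
When $X$ is a Brownian motion, two results of Paul L\'evy describe this functional. The fraction $A_t((0,\infty))/t$ has the arcsine law, and the time spent in a bounded interval, divided by $\sqrt t$, is asymptotically half-normal. The first result was extended by Spitzer \cite{spitzer} and by Getoor and Sharpe \cite{getoor}. The second was extended by Darling and Kac \cite{darling}, whose limits are the Mittag-Leffler laws.

Much is now known about the exact distribution of occupation times. Without positive jumps, Loeffen, Renaud and Zhou \cite{loeffen} treated intervals up to first-passage times, and Gu\'erin and Renaud \cite{guerin} found the Laplace transform in $t$ of the joint law of $X_t$ and $A_t((a,b))$. More general additive functionals are covered in \cite{li,noba}, and half-lines for processes with two-sided jumps in \cite{wu}. Long-time results typically start from a domain of attraction or from some other assumption of regular variation; see e.g.\ \cite{doneyrivero,uchiyama,cui,yamato}.

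This paper is about the opposite direction. We assume that the occupation times have limit laws, and we ask what this says about the process. In particular, must the position $X_t$ have a limit law as well?

\subsection{Kesten's converse problem}

Suppose that $X_t/c(t)$ converges to a stable law of index $\alpha\in(1,2]$. Then the occupation time of a bounded interval, suitably normalized, converges to the Mittag-Leffler law of index $1-1/\alpha$. Kesten \cite{kesten} proved the converse for symmetric random walks, and Bingham and Hawkes \cite{binghamhawkes} proved it in the completely asymmetric case. The latter case can be read off the formulas of \cite{guerin}; see Section~\ref{sec:snlp}. Whether the converse holds in general is a question that goes back to Kesten's paper; see \cite[Section 8.11]{bgt}. To our knowledge it has remained open.

We answer it for every $\alpha\in(1,2]$, for L\'evy processes and for random walks.
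\begin{itemize}
\item For $\alpha=2$ the converse is true, with no further assumption. For $\alpha<2$ it is true up to constants: the two-sided tail is comparable to a regularly varying function (Theorem~\ref{thm:positive}).
\item For every $\alpha\in(1,2)$ the converse is false. It remains false if one gives up the balance between the two tails and only asks for regular variation of their sum (Theorem~\ref{thm:example}).
\item The missing information is carried by the arcsine law. Under a Tauberian condition which is also necessary, the two limit laws together are equivalent to attraction to a stable law. No Tauberian condition is needed when $\alpha$ is close to $2$, or when the arcsine parameter is close to one of its two extreme values (Theorem~\ref{thm:rigid}).
\end{itemize}
We do not know whether the Tauberian condition can be dropped for all parameters.

Three ideas are borrowed. Sumset inequalities for level sets of a characteristic function are a classical tool in the study of concentration \cite{halasz}, and reducing a set modulo its diameter is a device from additive combinatorics \cite{ruzsa}. Moving a Fourier integral onto the curve where the exponent is real is the method of Kwa\'snicki \cite{kwasnicki}. Finally, recovering an analytic function from the jumps of Cauchy integrals along a curve is in the spirit of Wermer \cite{wermer}.

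Section~2 collects the background and defines the three properties being compared. Section~3 establishes a compactness principle and states the main results. Section~4 treats spectrally negative processes and constructs the counterexample. The remaining proofs are in the Appendix.

\section{Recurrent L\'evy processes}

Let $X$ start from $0$, with $\E[\ee^{\ii\xi X_t}]=\ee^{-t\Psi(\xi)}$ and
$$
\Psi(\xi)=-\ii a\xi+\tfrac12\sigma^2\xi^2+\int_\R\left(1-\ee^{\ii\xi x}+\ii\xi x\ind_{\{|x|\le1\}}\right)\Pi(\dd x).
$$
We write $\tail(x)=\Pi(\{y:|y|>x\})$. Throughout, $X$ is recurrent and not identically zero. The smallest closed group $\mathbb G$ in which it lives is $\R$ or a lattice. We fix a bounded interval $I$ such that $I\cap\mathbb G$ has positive Haar measure. The symbol $\mathbf e_p$ denotes an independent exponential time of rate $p$, and $f\asymp g$ means that $f/g$ stays between two positive constants.

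We use three standard facts about L\'evy exponents. First, by \cite[Proposition 7.15]{berg},
\begin{equation}\label{eq:subadd}
|\Psi(\xi+\eta)|^{1/2}\le|\Psi(\xi)|^{1/2}+|\Psi(\eta)|^{1/2}.
\end{equation}
Second, if $H(r)=\sigma^2r^2+\int\min(1,r^2x^2)\,\Pi(\dd x)$, then
\begin{equation}\label{eq:pruitt}
\tfrac17H(r)\le\sup_{|\xi|\le r}\Re\Psi(\xi)\le2H(r);
\end{equation}
the lower bound is obtained by averaging over $[0,r]$. Third, if $\Re\Psi$ is bounded, or vanishes at some $\xi\ne0$, then the process is compound Poisson with drift, so that $\Psi(\xi)=O(|\xi|)$ at infinity.

\subsection{The Green function and the Darling--Kac theorem}

Fix $\delta>0$ such that $\Psi(\xi)\ne0$ for $0<|\xi|\le\delta$. Let $k\ge0$ be the Fej\'er kernel, with Fourier transform $\hat k(\xi)=(1-|\xi|/\delta)_+$, and set
\begin{equation}\label{eq:U}
U(q)=\int_0^\infty\ee^{-qt}\,\E[k(X_t)]\,\dd t=\frac1{2\pi}\int_{-\delta}^{\delta}\frac{\hat k(\xi)}{q+\Psi(\xi)}\,\dd\xi .
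\end{equation}
By recurrence, $U(q)\to\infty$ as $q\downarrow0$.

The measures $U(q)^{-1}\int_0^\infty\ee^{-qt}\Pb(X_t\in\cdot)\,\dd t$ are uniformly bounded on unit intervals, by the strong Markov property. Their vague limits as $q\downarrow0$ are invariant under convolution with the law of each $X_t$. By the Choquet--Deny theorem \cite{choquet}, these limits are multiples of the Haar measure of $\mathbb G$, and the multiple is fixed because $k$ has integral $1$ against each of them. Hence
$$
\frac1{U(q)}\int_0^\infty\ee^{-qt}\,\Pb(x+X_t\in I)\,\dd t
$$
converges to a positive constant, uniformly for $x$ in bounded subsets of $\mathbb G$.

This is the hypothesis of Darling and Kac \cite{darling}; see also \cite[Section 8.11]{bgt}. Their theorem states that $A_t(I)/b(t)$ has a non-degenerate limit law, for some function $b$, if and only if $U$ is regularly varying at $0$ with some index $-\gamma$, where $0\le\gamma<1$. Up to scale, the limit is then the Mittag-Leffler law of index $\gamma$, whose moments are $n!/\Gamma(1+n\gamma)$. Since $\Pb(X_t\in I)=O(t^{-1/2})$, only $\gamma\le1/2$ can occur. We study all the positive indices, and we always write
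$$
\gamma=1-1/\alpha,\qquad 1<\alpha\le2 .
$$

\subsection{Three properties}

\begin{itemize}
\item[\DK{\alpha}] For some function $b$, the ratio $A_t(I)/b(t)$ converges in law to the Mittag-Leffler law of index $\gamma$. Equivalently, $U$ is regularly varying at $0$ with index $-\gamma$.
\item[\AS{\rho}] The ratio $A_t((0,\infty))/t$ converges in law to a variable with mean $\rho$.
\item[\St{\alpha}] For some function $c$, the ratio $X_t/c(t)$ converges in law to a non-degenerate strictly stable law of index $\alpha$.
\end{itemize}
Property \AS{\rho} is equivalent to Spitzer's condition $t^{-1}\int_0^t\Pb(X_s>0)\,\dd s\to\rho$, and the limit is then a generalized arcsine law \cite[Chapter VI]{bertoin}. It is classical that \St{\alpha} implies both \DK{\alpha} and \AS{\rho} for some $\rho$.

\section{Main results}

Under \DK{\alpha}, the function
$$
m(q)=qU(q)
$$
is continuous and regularly varying at $0$ with index $1/\alpha$. We denote by $R$ an asymptotic inverse of $m$; it is regularly varying at $0$ with index $\alpha$.

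\subsection{A compactness principle}

The first step is to show that $1/m(1/t)$ is the spatial scale of $X_t$. Let
$$
B_q=\{\xi\in[-\delta,\delta]:|\Psi(\xi)|\le q\}.
$$
These sets are compact and symmetric, and they shrink to $\{0\}$ as $q\downarrow0$. We write $|B|$ for Lebesgue measure and $nB$ for the $n$-fold sumset $B+\dots+B$.

\begin{lemma}\label{lem:level}
There is a continuous function $\alpha\mapsto C_\alpha$ on $(1,2]$, not depending on $X$, such that under \DK{\alpha} we have, for all small $q$,
$$
[-m(q)/C_\alpha,\,m(q)/C_\alpha]\subset B_q\subset[-C_\alpha m(q),\,C_\alpha m(q)].
$$
\end{lemma}

\begin{proof}
It is enough to find a constant that is valid for all $\alpha\ge\alpha_1$, where $\alpha_1>1$ is given. Below, $\Lambda$, $c_1$, $c_2$ and $n$ depend only on $\alpha_1$.

\textit{The measure of $B_q$.} The real part of the integrand in \eqref{eq:U} is non-negative, and it is at least $1/(8q)$ on $B_q$ when $q$ is small. Hence $|B_q|\le16\pi m(q)$. By Potter's bounds, and since $m(q)q^{-3/2}\to\infty$, we get for small $q$
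\begin{equation}\label{eq:potter}
|B_Q|\le32\pi\,m(q)\,(Q/q)^{3/2}\qquad\text{for all }Q\ge q .
\end{equation}
The function $U$ is convex, so $-q^2U'(q)\sim\gamma m(q)$ by the monotone density theorem. Differentiating \eqref{eq:U} and using $|q+\Psi|^2\ge q^2+|\Psi|^2$, we find for $\Lambda\ge1$
$$
-2\pi q^2U'(q)\le\int_{-\delta}^\delta\frac{q^2\,\dd\xi}{q^2+|\Psi(\xi)|^2}\le|B_{\Lambda q}|+\sum_{j\ge0}\frac{|B_{2^{j+1}\Lambda q}|}{(2^j\Lambda)^2}.
$$
By \eqref{eq:potter}, the sum is at most an absolute constant times $\Lambda^{-1/2}m(q)$. For a large $\Lambda$ this gives $|B_{\Lambda q}|\ge\gamma m(q)$. Therefore, for small $q$,
\begin{equation}\label{eq:volume}
c_1m(q)\le|B_q|\le16\pi m(q).
\end{equation}

\textit{The shape of $B_q$.} By \eqref{eq:subadd}, we have $jB_q\subset B_{j^2q}$ for each fixed $j$ and all small $q$. Let $D=D(q)=\max B_q$, and let $\operatorname{pr}$ be the projection of $\R$ onto the circle $\R/D\Z$. Then $|\operatorname{pr}B_q|\ge|B_q|/2$.

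The Raikov--Kneser inequality \cite{kneser} states that $|K+K'|\ge\min(D,|K|+|K'|)$ for non-empty compact subsets $K,K'$ of this circle. Thus
\begin{equation}\label{eq:raikov}
|\operatorname{pr}(nB_q)|\ge\min(D,\,n|B_q|/2).
\end{equation}
The set $2nB_q$ contains $nB_q+\{0,D,\dots,nD\}$. So it has at least $n$ points in every coset of $D\Z$ that meets $nB_q$. Together with \eqref{eq:volume} and the regular variation of $m$, this gives, for small $q$,
$$
n\min(D,\,n|B_q|/2)\le|2nB_q|\le|B_{4n^2q}|\le c_2\,n^{2/\alpha_1}|B_q|,
$$
where $c_2$ does not depend on $n$. Since $\alpha_1>1$, we can fix $n$ with $c_2n^{2/\alpha_1}<n^2/2$. Then
$$
|B_q|/2\le D<n|B_q|/2 ,
$$
which proves the second inclusion.

By \eqref{eq:raikov}, the compact set $\operatorname{pr}(nB_q)$ is now the whole circle. Every $\xi\in[-D,D]$ can thus be written as $s+jD$, with $s\in nB_q$ and $|j|\le n+1$. Hence $[-D,D]\subset(2n+1)B_q\subset B_{(2n+1)^2q}$. Replacing $q$ by $q/(2n+1)^2$ and using \eqref{eq:volume} gives the first inclusion.
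\end{proof}

Let $\cZ_\alpha$ be the set of exponents $\Psi_Y$ of L\'evy processes $Y$ such that
\begin{equation}\label{eq:Zbounds}
(|\xi|/C_\alpha)^\alpha\le|\Psi_Y(\xi)|\le(C_\alpha|\xi|)^\alpha,\qquad\xi\in\R,
\end{equation}
and
\begin{equation}\label{eq:Zgreen}
\frac1{2\pi}\int_\R\frac{\dd\xi}{p+\Psi_Y(\xi)}=p^{-\gamma},\qquad p>0 .
\end{equation}
For such a process $Y_{\mathbf e_p}$ has a continuous density, and \eqref{eq:Zgreen} is the value at $0$ of the $p$-potential density. Let $\cZ_{\alpha,\rho}$ be the subset of $\cZ_\alpha$ on which $\Pb(Y_{\mathbf e_p}>0)=\rho$ for all $p>0$. Both sets are invariant under the scalings
$$
\Psi_Y^{(\lambda)}(\xi)=\lambda^{-\alpha}\Psi_Y(\lambda\xi),\qquad\lambda>0 .
$$
Finally, let $\Psi_q(\xi)=q^{-1}\Psi(m(q)\xi)$. This is the exponent of the process $(m(q)X_{t/q})_{t\ge0}$.

\begin{lemma}\label{lem:limits}
Assume \DK{\alpha}. Every sequence $q_n\downarrow0$ has a subsequence along which $\Psi_{q_n}$ converges locally uniformly to an element of $\cZ_\alpha$. If \AS{\rho} also holds, then the limit belongs to $\cZ_{\alpha,\rho}$.
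\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:level} at $pq$, and recall that $m(pq)/m(q)\to p^{1/\alpha}$. This gives
$$
\limsup_{q\downarrow0}\sup_{|\xi|\le r}|\Psi_q(\xi)|\le(C_\alpha r)^\alpha,\qquad\liminf_{q\downarrow0}|\Psi_q(\xi)|\ge(|\xi|/C_\alpha)^\alpha .
$$
The first bound shows that $m(q)X_{1/q}$ is tight as $q\downarrow0$. Along a subsequence, $\Psi_q$ therefore converges locally uniformly to a L\'evy exponent $\Psi_Y$, which satisfies \eqref{eq:Zbounds}.

Lemma~\ref{lem:level} also gives $|\Psi(\xi)|\asymp R(|\xi|)$ near $0$. Fix $\alpha'\in(1,\alpha)$. By Potter's bounds, $|\Psi_q(\xi)|\ge c|\xi|^{\alpha'}$ for $1\le|\xi|\le\delta/m(q)$ and small $q$. Dominated convergence in the identity
$$
\frac{U(pq)}{U(q)}=\frac1{2\pi}\int_\R\frac{\hat k(m(q)\xi)}{p+\Psi_q(\xi)}\,\dd\xi
$$
then yields \eqref{eq:Zgreen}.

Under \AS{\rho}, Spitzer's condition gives $\Pb(X_{\mathbf e_q}>0)\to\rho$. Along the subsequence, $m(q)X_{\mathbf e_{pq}}$ converges in law to $Y_{\mathbf e_p}$, which has no atom. Hence $\Pb(Y_{\mathbf e_p}>0)=\rho$.
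\end{proof}

\subsection{Converses to the limit theorems for occupation times}

The first theorem gives what the Mittag-Leffler law implies on its own.

\begin{theorem}\label{thm:positive}
Assume \DK{\alpha}.
\begin{enumerate}
\item We have $\Re\Psi(\xi)\asymp|\Psi(\xi)|\asymp R(|\xi|)$ as $\xi\to0$. The family $m(1/t)X_t$ is tight as $t\to\infty$, and all its limit laws have densities.
\item If $\alpha=2$, then $m(1/t)X_t$ converges in law to a centered normal variable with variance $1/2$. Thus \DK{2} and \St{2} are equivalent.
\item If $\alpha<2$, then $\tail(x)\asymp R(1/x)$ as $x\to\infty$.
\end{enumerate}
\end{theorem}

The second theorem shows that the last statement cannot be improved to an asymptotic equivalence.

\begin{theorem}\label{thm:example}
For every $\alpha\in(1,2)$, there is a centered L\'evy process $X$ with the following properties.
\begin{enumerate}
\item Each $X_t$, $t>0$, has a continuous density $p_t$, and
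$$
p_t(0)=\pi^{-1}\Gamma(1+1/\alpha)\,t^{-1/\alpha}.
$$
In particular \DK{\alpha} holds, and the local time of $X$ at $0$ has the same law as that of the symmetric stable process with exponent $|\xi|^\alpha$.
\item The function $x^\alpha\tail(x)$ is a non-constant periodic function of $\log x$. No centering and scaling of $X_t$ has a non-degenerate limit law as $t\to\infty$.
\item The function $\tail(x)$ is convex in $\log x$.
\end{enumerate}
There is also a centered compound Poisson process on $\Z$ which satisfies \DK{\alpha} and for which $\tail$ is not regularly varying.
\end{theorem}

The third theorem adds the arcsine law.

\begin{theorem}\label{thm:rigid}
There is a relatively open set $\mathcal N\subset(1,2]\times[0,1]$, containing the two arcs $\rho=1/\alpha$ and $\rho=1-1/\alpha$, for which the following holds. Assume \DK{\alpha} and \AS{\rho}. Then
\begin{equation}\label{eq:range}
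1-1/\alpha\le\rho\le1/\alpha ,
\end{equation}
and \St{\alpha} holds in each of these cases:
\begin{enumerate}
\item[(a)] $(\alpha,\rho)\in\mathcal N$;
\item[(b)] as $x\to\infty$, $\tail(x)$ is asymptotically equivalent to a convex function of $\log x$;
\item[(c)] $\liminf_{\xi\downarrow0}\Re\Psi(\lambda\xi)/\Re\Psi(\xi)>1$ for every $\lambda>1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:char}
Let $1<\alpha<2$. Then \St{\alpha} holds if and only if \DK{\alpha}, \AS{\rho} for some $\rho$, and condition \textup{(b)} all hold. There is $\alpha_0<2$ such that condition \textup{(b)} can be omitted when $\alpha>\alpha_0$.
\end{corollary}

\begin{proof}
Under \St{\alpha}, the tail $\tail$ is regularly varying with index $-\alpha$. By Karamata's theorem, $\tail(x)$ is then equivalent to $\alpha^2\int_x^\infty y^{-1}\int_y^\infty z^{-1}\tail(z)\,\dd z\,\dd y$, which is convex in $\log x$. The converse is Theorem~\ref{thm:rigid}(b). Finally, $\mathcal N$ is a neighbourhood of $(2,1/2)$, so it contains all the pairs satisfying \eqref{eq:range} with $\alpha$ close to $2$.
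\end{proof}

Kesten's question was stated for random walks, to which our results transfer directly.

\begin{corollary}
Let $(S_n)$ be a non-degenerate random walk such that $\sum_{j\le n}\Pb(S_j\in I)$ is regularly varying with index $1-1/\alpha$. If $\alpha=2$, then $S_1$ is centered and belongs to the domain of attraction of the normal law. For each $\alpha\in(1,2)$, there is such a walk on $\Z$ for which $\Pb(|S_1|>x)$ is not regularly varying.
\end{corollary}

\begin{proof}
Let $X_t=S_{N_t}$, where $N$ is an independent Poisson process of rate $1$. Then $\Psi(\xi)=1-\E[\ee^{\ii\xi S_1}]$, and
$$
\int_0^\infty\ee^{-qt}\Pb(X_t\in I)\,\dd t=\sum_{n\ge0}(1+q)^{-n-1}\Pb(S_n\in I).
$$
By Karamata's Tauberian theorem, the hypothesis is equivalent to \DK{\alpha} for $X$. Now apply Theorem~\ref{thm:positive}(2) and the last part of Theorem~\ref{thm:example}.
\end{proof}

\begin{remark}
\begin{enumerate}
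\item Condition \textup{(b)} holds for every self-decomposable process with unbounded jumps. More generally, it holds when $\tail$ has a density $-\nu$ such that $x\nu(x)$ is positive and eventually non-increasing.
\item Neither limit law can be removed from Corollary~\ref{cor:char}. The process of Theorem~\ref{thm:example} satisfies \DK{\alpha} and \textup{(b)}, so it must violate the arcsine law. On the other side, every symmetric recurrent process satisfies \AS{1/2}, whatever its tails.
\item The set $\mathcal N$ and the number $\alpha_0$ come from a compactness argument and are not explicit.
\end{enumerate}
\end{remark}

\section{Examples}

\subsection{Spectrally negative processes}\label{sec:snlp}

Let $X$ have no positive jumps. Let $\psi$ be its Laplace exponent, $\Phi$ the right inverse of $\psi$, and $W^{(p)}$ the scale functions. The formulas of \cite{guerin}, with the occupation weight set to zero, reduce to the classical $p$-potential density
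\begin{equation}\label{eq:snlp}
\Phi'(p)\,\ee^{\Phi(p)(x-y)}-W^{(p)}(x-y).
\end{equation}
Recurrence means $\psi'(0+)=0$, and then $\Phi(0)=0$ and $U(q)\sim\Phi'(q)$. So \DK{\alpha} holds if and only if $\Phi$ is regularly varying at $0$ with index $1/\alpha$. This says that $\psi$ is regularly varying with index $\alpha$, which is \St{\alpha}. We recover the result of Bingham and Hawkes.

We record a consequence for later use. Suppose that $\Psi_Y\in\cZ_\alpha$ and that $Y$ has no positive jumps. By \eqref{eq:Zbounds}, $Y$ is centered and has unbounded variation, so $\Phi(0)=0$ and $W^{(p)}(0)=0$. Comparing \eqref{eq:Zgreen} with \eqref{eq:snlp} gives $\Phi'(p)=p^{-\gamma}$. Hence
\begin{equation}\label{eq:snstable}
\text{$Y$ is the stable process with }\psi(\lambda)=(\lambda/\alpha)^\alpha .
\end{equation}

\subsection{A semistable process with a stable local time}

This section proves Theorem~\ref{thm:example}. The idea is that $p_t(0)$ only depends on the real part of the inverse function of $\Psi$ along the positive axis. We keep this real part fixed and let the imaginary part oscillate.

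\medskip
\noindent\textbf{The exponent.} Fix $\alpha\in(1,2)$ and $0<\theta<\pi/\alpha-\pi/2$. Note that $\alpha\theta<\pi/2$. For a small $\varepsilon>0$, consider the entire function
$$
g(w)=\ee^{w}\,(1+\ii\tan\theta+\ii\varepsilon\cos w),
$$
and set $w_0=\log(1+\ii\tan\theta)=-\log\cos\theta+\ii\theta$. For $|\Im u|\le1$, we solve $g(w)=\ee^u$ by writing
$$
w=u-w_0-\log\left(1+\ii\varepsilon\ee^{-w_0}\cos w\right).
$$
When $\varepsilon$ is small, the right-hand side is a contraction of the disc $|w-(u-w_0)|\le1$. Its fixed point $w(u)$ is holomorphic in $u$ and satisfies $w(u+2\pi)=w(u)+2\pi$. The function $\varphi(u)=\ee^{\alpha(w(u)-u)}$ is therefore $2\pi$-periodic, and uniformly on the strip,
\begin{equation}\label{eq:phi}
\varphi(u)=\ee^{-\alpha w_0}\left(1-\ii\alpha\varepsilon\,\ee^{-w_0}\cos(u-w_0)\right)+O(\varepsilon^2).
\end{equation}
Its Fourier coefficients satisfy $\varphi_0=\ee^{-\alpha w_0}+O(\varepsilon)$, and $\varphi_j=O(\varepsilon\ee^{-|j|})$ for $j\ne0$. With $s_j=\alpha+\ii j$, define for $\xi>0$
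$$
\Psi(\xi)=\ee^{\alpha w(\log\xi)}=\xi^\alpha\varphi(\log\xi)=\sum_{j\in\Z}\varphi_j\,\xi^{s_j},\qquad\Psi(-\xi)=\overline{\Psi(\xi)} .
$$

\medskip
\noindent\textbf{The L\'evy measure.} For $1<\Re s<2$ and $\pm\xi>0$,
$$
\int_0^\infty\left(1-\ee^{\ii\xi x}+\ii\xi x\right)x^{-1-s}\,\dd x=-\Gamma(-s)\,|\xi|^s\,\ee^{\mp\ii\pi s/2}.
$$
Set
\begin{align*}
a_j^+&=\frac{\Gamma(1+s_j)}{2\pi\ii}\left(\overline{\varphi_{-j}}\,\ee^{\ii\pi s_j/2}-\varphi_j\,\ee^{-\ii\pi s_j/2}\right),\\
a_j^-&=\frac{\Gamma(1+s_j)}{2\pi\ii}\left(\varphi_j\,\ee^{\ii\pi s_j/2}-\overline{\varphi_{-j}}\,\ee^{-\ii\pi s_j/2}\right),
\end{align*}
and let $\nu(\pm x)=\sum_ja_j^\pm x^{-1-s_j}$ for $x>0$. By Stirling's formula, $a_j^\pm=O(\varepsilon|j|^{3}\ee^{-|j|})$ for $j\ne0$. Using $\Gamma(-s)\Gamma(1+s)\sin\pi s=-\pi$, we check term by term that
$$
\Psi(\xi)=\int_\R\left(1-\ee^{\ii\xi x}+\ii\xi x\right)\nu(x)\,\dd x,\qquad\xi\in\R .
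$$
Since $a_{-j}^\pm=\overline{a_j^\pm}$, the function $\nu$ is real. Moreover
$$
a_0^\pm=\pi^{-1}\Gamma(1+\alpha)(\cos\theta)^\alpha\sin\left(\tfrac{\pi\alpha}2\pm\alpha\theta\right)+O(\varepsilon),
$$
and both sines are positive by the choice of $\theta$. So, as a function of $\log x$, the product $x^{1+\alpha}\nu(\pm x)$ is within $O(\varepsilon)$ of a positive constant in the $C^1$ norm. For small $\varepsilon$, it follows that $\nu>0$ and that $x\nu(\pm x)$ decreases on $(0,\infty)$. Thus $\Psi$ is the exponent of a centered L\'evy process $X$, and (3) holds.

\medskip
\noindent\textbf{The density at the origin.} We have $\Re\Psi(\xi)\asymp|\xi|^\alpha$, so Fourier inversion applies. The substitution $\xi=g(w)$ gives
$$
p_t(0)=\frac1\pi\Re\int_0^\infty\ee^{-t\Psi(\xi)}\,\dd\xi=\frac1\pi\Re\int_{w(\R)}\exp\left(-t\ee^{\alpha w}\right)g'(w)\,\dd w .
$$
On the contour, $\Im w=-\theta+O(\varepsilon)$. The contour thus lies in a strip $|\Im w|\le\theta'$ with $\alpha\theta'<\pi/2$, in which the integrand is holomorphic and decays exponentially at both ends. We may therefore move the contour to $\R$. There $\Re g(w)=\ee^w$, so
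$$
p_t(0)=\frac1\pi\int_\R\exp\left(-t\ee^{\alpha w}\right)\ee^w\,\dd w=\frac{\Gamma(1+1/\alpha)}{\pi\,t^{1/\alpha}} .
$$
The $q$-potential density at $0$ is then a constant times $q^{-\gamma}$, as for the symmetric stable process. Its reciprocal is the Laplace exponent of the inverse local time \cite[Chapter V]{bertoin}. This potential density differs from $U(q)$ by $O(1)$, because $(1-\hat k)/|\Psi|$ is integrable. This proves (1).

\medskip
\noindent\textbf{The tails.} Let $u$ be real and put $v=u+\log\cos\theta$. By \eqref{eq:phi}, the coefficient of $\varepsilon$ in $\Re\varphi(u)$ is a positive multiple of
$$
\cos((\alpha+1)\theta)\,\sinh\theta\,\sin v-\sin((\alpha+1)\theta)\,\cosh\theta\,\cos v .
$$
This is not constant in $v$. So for small $\varepsilon$, the function $\xi^{-\alpha}\Re\Psi(\xi)$ is a non-constant periodic function of $\log\xi$. In particular $\Re\Psi$ is not regularly varying at $0$, which excludes every domain of attraction. The function $x^\alpha\tail(x)$ is periodic in $\log x$, and it is not constant, since otherwise $\Re\Psi$ would be a pure power. This proves (2).

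\medskip
\noindent\textbf{The lattice version.} Delete the jumps of size less than $1$, and round the others to the nearest integer. Then replace the drift by jumps of size $1$ or $-1$ so as to keep the mean equal to $0$. Since $\int_{|x|\ge1}|x|\nu(x)\,\dd x<\infty$, the resulting compound Poisson process has exponent $\Psi(\xi)+O(\xi^2)$. In \eqref{eq:U}, with a small $\delta$, this changes $U(q)$ by at most a constant times
$$
\int_{-\delta}^\delta\frac{|\xi|^{2-\alpha}}{q+|\xi|^\alpha}\,\dd\xi=o(q^{-\gamma}).
$$
So \DK{\alpha} still holds. The new tail is asymptotically equivalent to the old one, and hence is not regularly varying. \qed

\begin{appendices}

\section{Technical results}

Convergence of exponents is always locally uniform.

\begin{lemma}\label{lem:class}
\begin{enumerate}
\item Every $\Psi_Y\in\cZ_\alpha$ is continuously differentiable, and
$$
|\Psi_Y'(\xi+r)-\Psi_Y'(\xi)|\le Cr^{\alpha-1},\qquad\xi\in\R,\ r>0,
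$$
with $C$ locally bounded in $\alpha\in(1,2]$.
\item The set $\cZ_\alpha$ is compact. If $(\alpha_n,\rho_n)\to(\alpha,\rho)$ with $\alpha>1$, and if $\Psi_n\in\cZ_{\alpha_n,\rho_n}$, then a subsequence of $(\Psi_n)$ converges, together with its derivatives, to an element of $\cZ_{\alpha,\rho}$.
\item There is $c>0$, depending only on $\alpha$, such that $\Re\Psi_Y(\xi)\ge c|\xi|^\alpha$ for all $\Psi_Y\in\cZ_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma_Y$, $\Pi_Y$ and $H_Y$ refer to $Y$. By \eqref{eq:pruitt} and \eqref{eq:Zbounds}, $H_Y(r)\le Cr^\alpha$. Summing over dyadic shells and using $\alpha>1$, we get $\int_{|x|>1/r}|x|\,\Pi_Y(\dd x)\le Cr^{\alpha-1}$. So $\Psi_Y$ is continuously differentiable, and the increment in (1) is at most
$$
\sigma_Y^2r+\int|x|\min(2,r|x|)\,\Pi_Y(\dd x)\le Cr^{\alpha-1}.
$$

For (2), the upper bound in \eqref{eq:Zbounds} gives tightness, hence a subsequence converging to a L\'evy exponent. The bounds \eqref{eq:Zbounds} pass to the limit because $C_\alpha$ is continuous. The identity \eqref{eq:Zgreen} passes to the limit by dominated convergence. The value of $\Pb(Y_{\mathbf e_p}>0)$ does so because the limit law has no atom. The derivatives converge by (1).

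For (3), note that $\Re\Psi_Y(1)=0$ would give $\Psi_Y(\xi)=O(|\xi|)$ at infinity, contradicting \eqref{eq:Zbounds}. By compactness, $\Re\Psi_Y(1)$ is bounded below on $\cZ_\alpha$. The claim follows by scaling.
\end{proof}

The next two lemmas identify the elements of $\cZ_\alpha$ in extreme situations, by comparing small scales with large ones.

\begin{lemma}\label{lem:gauss}
The only possible element of $\cZ_2$ is $\Psi_Y(\xi)=\xi^2/4$.
\end{lemma}

\begin{proof}
Since $|\Psi_Y(\xi)|\le C\xi^2$, the variable $Y_1$ is centered and has a finite variance $v^2=\sigma_Y^2+\int x^2\,\Pi_Y(\dd x)$. The ratio $\Psi_Y(\xi)/\xi^2$ tends to $v^2/2$ at $0$, and to $\sigma_Y^2/2$ at infinity. By \eqref{eq:Zgreen}, for every $p>0$,
$$
\frac1{2\pi}\int_\R\frac{\dd\eta}{1+\Psi_Y(\sqrt p\,\eta)/p}=1 .
$$
The lower bound in \eqref{eq:Zbounds} allows us to let $p\to0$ and $p\to\infty$ under the integral sign. We obtain $v^2=1/2$ and $\sigma_Y^2=1/2$. Hence $\Pi_Y=0$.
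\end{proof}

\begin{lemma}\label{lem:extreme}
If $\cZ_{\alpha,\rho}$ is not empty, then \eqref{eq:range} holds. If moreover $\rho=1/\alpha$ or $\rho=1-1/\alpha$, then every element of $\cZ_{\alpha,\rho}$ is the exponent of a strictly stable process.
\end{lemma}

\begin{proof}
Replacing $Y$ by $-Y$ exchanges $\rho$ and $1-\rho$, so we only consider the bound $\rho\le1/\alpha$. For $\Psi_Y\in\cZ_\alpha$, set
$$
J(\Psi_Y)=\int_0^\infty\E\left[\ee^{-t}-\ee^{-Y_t};\,Y_t>0\right]\frac{\dd t}t .
$$
By \eqref{eq:Zbounds},
$$
\E|Y_t|=\frac1\pi\int_\R\Re\left(1-\ee^{-t\Psi_Y(\xi)}\right)\frac{\dd\xi}{\xi^2}\le Ct^{1/\alpha}.
$$
By Lemma~\ref{lem:class}(3), the density of $Y_t$ is at most $Ct^{-1/\alpha}$. So the expectation in the definition of $J$ is bounded in modulus by $C\min(t^{1/\alpha},t^{-1/\alpha})$, uniformly on $\cZ_\alpha$. It follows that $J$ is bounded and continuous on $\cZ_\alpha$.

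Now let $\Psi_Y\in\cZ_{\alpha,\rho}$, so that $\Pb(Y_t>0)=\rho$ for almost every $t$. By Fristedt's formula \cite[Chapter VI, Corollary 10]{bertoin}, the Laplace exponent of the ascending ladder height process is, up to a constant factor,
$$
\kappa(\lambda)=\exp\int_0^\infty\E\left[\ee^{-t}-\ee^{-\lambda Y_t};\,Y_t>0\right]\frac{\dd t}t .
$$
A change of the time variable and Frullani's integral give
\begin{equation}\label{eq:kappa}
\kappa(\lambda)=\lambda^{\alpha\rho}\exp J\big(\Psi_Y^{(\lambda)}\big).
\end{equation}
Since $\kappa$ is concave and non-negative, $\kappa(\lambda)/\lambda$ is non-increasing. As $J$ is bounded, this forces $\alpha\rho\le1$.

Suppose that $\alpha\rho=1$. Then $\lambda\mapsto J(\Psi_Y^{(\lambda)})$ is bounded and non-increasing, so it has limits at $0$ and at infinity. Let $\Psi_*\in\cZ_{\alpha,\rho}$ be a limit point of $\Psi_Y^{(\lambda)}$ at one of these two ends. By the continuity of $J$, the value $J(\Psi_*^{(\mu)})$ equals the corresponding limit for every $\mu>0$.

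By \eqref{eq:kappa}, the ladder height exponent of $\Psi_*$ is linear. Its supremum process therefore has no jumps, so the process has no positive jumps. It is thus the process \eqref{eq:snstable}. This is the same process at both ends, so the two limits of $J(\Psi_Y^{(\lambda)})$ agree. By monotonicity, $J(\Psi_Y^{(\lambda)})$ is constant. Hence $\kappa$ is linear, $Y$ has no positive jumps, and \eqref{eq:snstable} applies to $Y$.
\end{proof}

The last lemma covers all values of $\rho$. It uses the Plemelj formula \cite{musk} in the following form. If $f$ is H\"older continuous on an oriented smooth arc, then $z\mapsto\int f(w)(w-z)^{-1}\dd w$ extends continuously to the interior points of the arc from each side. The limit from the left minus the limit from the right equals $2\pi\ii f$.

\begin{lemma}\label{lem:rigid}
Let $\Psi_Y\in\cZ_{\alpha,\rho}$, and assume that $\Re\Psi_Y$ is strictly increasing on $[0,\infty)$. Then, with $\vartheta=\pi(\rho-1/2)$,
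\begin{equation}\label{eq:stable}
\Psi_Y(\xi)=\left(\frac{\ee^{-\ii\vartheta}\cos\vartheta}{\alpha\sin\pi\gamma}\,\xi\right)^{\alpha},\qquad\xi>0 .
\end{equation}
\end{lemma}

\begin{proof}
We write $\Psi$ for $\Psi_Y$. By Lemma~\ref{lem:class}(3), the curve $\mathcal C=\Psi([0,\infty))$ is the graph $\{x+\ii y(x):x\ge0\}$ of a continuous function $y$, with $y(0)=0$. Off $\mathcal C$ and its mirror image in the real axis, define the holomorphic functions
\begin{align*}
G(z)&=\int_0^\infty\left(\frac1{\Psi(\xi)-z}+\frac1{\overline{\Psi(\xi)}-z}\right)\dd\xi,\\
T(z)&=\int_0^\infty\left(\frac1{\Psi(\xi)-z}-\frac1{\overline{\Psi(\xi)}-z}\right)\frac{\dd\xi}\xi .
\end{align*}
Both integrals converge absolutely, by \eqref{eq:Zbounds}. At the real points of their domain, $G$ is real and $T$ is purely imaginary.

By \eqref{eq:Zgreen}, $G(-p)=2\pi p^{-\gamma}$ for $p>0$. By Fourier inversion,
$$
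\rho=\Pb(Y_{\mathbf e_p}>0)=\frac12+\frac1\pi\int_0^\infty\Im\frac p{p+\Psi(\xi)}\,\frac{\dd\xi}\xi ,
$$
so $T(-p)=2\ii\vartheta/p$. The complement of $\{x+\ii v:x\ge0,\ |v|\le|y(x)|\}$ is open and connected. On this outer region we therefore have
\begin{equation}\label{eq:outer}
G(z)=2\pi(-z)^{-\gamma},\qquad T(z)=-2\ii\vartheta/z .
\end{equation}

\medskip
\noindent\textbf{Case 1:} $y$ vanishes identically. Then $Y$ is symmetric and $\vartheta=0$. By the uniqueness of Stieltjes transforms, the image of Lebesgue measure on $(0,\infty)$ under $\Psi$ is $\sin(\pi\gamma)x^{-\gamma}\dd x$. Since $\Psi$ is increasing, this gives \eqref{eq:stable}.

\medskip
\noindent\textbf{Case 2:} $y$ does not vanish identically. Replacing $Y$ by $-Y$ if necessary, let $(x_1,x_2)$ be a maximal interval on which $y>0$. Let $(\xi_1,\xi_2)$ be the corresponding interval of values of $\xi$. The lens
$$
L=\{x+\ii v:x_1<x<x_2,\ |v|<y(x)\}
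$$
is simply connected and meets neither curve. On $L$, define
$$
f_1(z)=\frac{2\pi\ee^{\ii\pi\gamma}z^{-\gamma}-G(z)}{2\pi\ii},\qquad f_2(z)=\frac{-2\ii\vartheta/z-T(z)}{2\pi\ii}.
$$
In each numerator, the first term is the continuation of \eqref{eq:outer} from the upper half-plane. On the real segment $(x_1,x_2)$ we have
\begin{equation}\label{eq:axis}
\Re f_1(x)=\sin(\pi\gamma)\,x^{-\gamma},\qquad\Im f_2(x)=0 .
\end{equation}

Call $\xi\in(\xi_1,\xi_2)$ regular if $\Psi'(\xi)\ne0$. Regular points form an open set, which is dense because $\Psi$ is injective. Near the image of a regular point, $\mathcal C$ is a smooth arc with the outer region on its left and $L$ on its right. The function $\Psi'$ is H\"older continuous, by Lemma~\ref{lem:class}(1). So the Plemelj formula and \eqref{eq:outer} show that $f_1$ and $f_2$ extend continuously to this arc, with
\begin{equation}\label{eq:jump}
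f_1(\Psi(\xi))=\frac1{\Psi'(\xi)},\qquad f_2(\Psi(\xi))=\frac1{\xi\,\Psi'(\xi)} .
\end{equation}

Fix one such arc. By \eqref{eq:jump}, there is a primitive $F$ of $f_1$ on $L$ whose boundary values on this arc are $F(\Psi(\xi))=\xi$. Then $Ff_2-f_1$ is holomorphic in $L$ and vanishes continuously on the arc. Extending it by zero across the arc and applying Morera's theorem, we see that it vanishes identically. Thus $F'=f_2F$ on $L$.

Since $f_2$ is real on $(x_1,x_2)$, the function $F$ has constant argument on this segment. By \eqref{eq:axis}, we also have $\Re F(x)=bx^{1/\alpha}+b'$ there, where $b=\alpha\sin\pi\gamma>0$ and $b'$ is real. So there is a real number $\tau$ such that
$$
F(z)=(1+\ii\tau)\left(bz^{1/\alpha}+b'\right),
$$
first on the segment and then on all of $L$.

This expression is holomorphic in the open right half-plane and continuous on its closure. By \eqref{eq:jump}, $F'(\Psi(\xi))\Psi'(\xi)=1$ at every regular point, and hence on all of $(\xi_1,\xi_2)$ by continuity. Therefore
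\begin{equation}\label{eq:inverse}
(1+\ii\tau)\left(b\,\Psi(\xi)^{1/\alpha}+b'\right)=\xi,\qquad\xi_1<\xi<\xi_2 .
\end{equation}
We have $\tau\ne0$, because $\Psi$ is not real on this interval.

At a finite endpoint $\xi_j$, the value $\Psi(\xi_j)=x_j$ is real. Taking imaginary parts in \eqref{eq:inverse} gives $bx_j^{1/\alpha}+b'=0$, and then $\xi_j=0$. Hence $\xi_1=0$, $b'=0$ and $\xi_2=\infty$. So $Y$ is strictly stable, and \eqref{eq:stable} holds with $\arctan\tau$ in place of $\vartheta$. The positivity parameter of this stable process is $1/2+\pi^{-1}\arctan\tau$ \cite[Chapter VIII]{bertoin}. Thus $\arctan\tau=\vartheta$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:positive}}

The estimate $|\Psi(\xi)|\asymp R(|\xi|)$ follows from Lemma~\ref{lem:level}. Tightness is contained in Lemma~\ref{lem:limits}, with $q=1/t$. By Lemma~\ref{lem:class}(3), every limit law has a density, and
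$$
\liminf_{q\downarrow0}q^{-1}\Re\Psi(m(q))>0 .
$$
Since $m$ is continuous and $R(m(q))\sim q$, we get $\Re\Psi(\xi)\asymp R(|\xi|)$. This proves (1).

If $\alpha=2$, then Lemma~\ref{lem:gauss} shows that every limit point of $\Psi_q$ equals $\xi^2/4$. This proves (2).

Let $\alpha<2$, and put
$$
K(x)=x^2H(1/x)=\sigma^2+2\int_0^xy\,\tail(y)\,\dd y .
$$
By (1) and \eqref{eq:pruitt}, $K(x)\asymp x^2R(1/x)$, and the right-hand side is regularly varying with index $2-\alpha>0$. So there is $\Lambda>1$ such that $K(\Lambda x)\ge2K(x)$ for all large $x$. Since $\tail$ is non-increasing,
$$
x^2\tail(x)\le K(x)\le K(\Lambda x)-K(x)\le\Lambda^2x^2\tail(x).
$$
This proves (3). \qed

\subsection{Proof of Theorem~\ref{thm:rigid}}

By Lemma~\ref{lem:limits}, the limit points of $\Psi_q$ as $q\downarrow0$ form a non-empty subset of $\cZ_{\alpha,\rho}$. Lemma~\ref{lem:extreme} then gives \eqref{eq:range}.

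We show in each case that every limit point $\Psi_Y$ has a strictly increasing real part on $[0,\infty)$. By Lemma~\ref{lem:rigid}, all the limit points are then equal to \eqref{eq:stable}. So $\Psi_q$ converges to this stable exponent, which is \St{\alpha} with $c(t)=1/m(1/t)$.

\medskip
\noindent\textbf{Case (a).} Let $\mathcal N$ be the set of pairs $(\alpha,\rho)$ such that $\Re\Psi_Y'(1)>0$ for every $\Psi_Y\in\cZ_{\alpha,\rho}$. Its complement in $(1,2]\times[0,1]$ is relatively closed, by Lemma~\ref{lem:class}(2). It contains the two arcs, by Lemma~\ref{lem:extreme}. If $(\alpha,\rho)\in\mathcal N$, then the scaling invariance of $\cZ_{\alpha,\rho}$ gives $\Re\Psi_Y'>0$ on all of $(0,\infty)$.

\medskip
\noindent\textbf{Case (b).} Along the sequence defining $\Psi_Y$, the L\'evy measures converge away from the origin. So $q^{-1}\tail(x/m(q))\to\tail_Y(x)$ at the continuity points of the two-sided tail $\tail_Y$ of $\Pi_Y$. By (b), the function $\tail_Y(x)$ is convex in $\log x$. Hence $\tail_Y(x)=\int_x^\infty\mu((y,\infty))\,y^{-1}\dd y$ for some measure $\mu$ on $(0,\infty)$. By Fubini's theorem,
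$$
\Re\Psi_Y(\xi)=\frac{\sigma_Y^2\xi^2}2+\int_{(0,\infty)}\left(\int_0^{\xi r}\frac{1-\cos v}v\,\dd v\right)\mu(\dd r).
$$
The inner integral is strictly increasing in $\xi$, and $\sigma_Y$ and $\mu$ do not both vanish. So $\Re\Psi_Y$ is strictly increasing.

\medskip
\noindent\textbf{Case (c).} For each $\lambda>1$, there is $\eta>0$ such that $\Re\Psi(\lambda\xi)\ge(1+\eta)\Re\Psi(\xi)$ for all small $\xi>0$. In the limit, the same inequality holds for $\Psi_Y$ and all $\xi>0$. Since $\Re\Psi_Y(\xi)>0$ by Lemma~\ref{lem:class}(3), the function $\Re\Psi_Y$ is strictly increasing. \qed

\end{appendices}

\end{document}
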